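\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mb}{\mathbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sys}{Sys}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Conventions}
\newtheorem{Defi}[thm]{Definition}
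\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Homology of big $\Out(F_n)$]{Controlled free groupoids, and the homology of pure mapping class groups of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{big mapping class group, infinite graph, homological stability, group completion}
\subjclass[2020]{20J06, 20F65, 19D23, 55P47}

\begin{abstract}
We compute the integral homology, in all degrees, of the pure mapping class group of every locally finite graph of infinite rank. We show that the plus construction on its classifying space is a product of copies of $QS^1$, one fewer than the number of ends accumulated by loops. The proof compares this group with groups of controlled automorphisms of free groupoids, for which we prove homological stability and determine the group completion. We conclude by showing that the closure of the compactly supported mapping classes is always perfect, and that the Loch Ness monster graph has an acyclic mapping class group. Both statements are false for surfaces.
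\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The group $\Out(F_n)$ consists of the self-homotopy equivalences of a finite graph, taken up to homotopy, and much of its study has been guided by the analogy with mapping class groups of surfaces. One of the successes of this analogy is the theorem of Galatius \cite{gal} that the stable homology of $\Aut(F_n)$ is that of a component of $QS^0$. More recently, Algom-Kfir and Bestvina \cite{AB} extended the analogy to surfaces of infinite type. They attach to a locally finite graph $\Gamma$ the group $\Map(\Gamma)$ of its proper homotopy equivalences up to proper homotopy, often called a big $\Out(F_n)$. The classes which fix every end form the pure mapping class group $\PMap(\Gamma)$, and our subject is the homology of this group.

Little has been known about it. Domat, Hoganson, and Kwak, having studied the coarse geometry of these groups in \cite{DHK1}, showed in \cite{DHK2} that $\PMap(\Gamma)$ splits over a product of copies of $\Z$, and they computed $H^1(\PMap(\Gamma);\Z)$. Hill, Kwak, Udall, and West \cite{HKUW} identified the homology of a countable subgroup of one big $\Out(F_n)$, consisting of asymptotically rigid classes, with the stable homology of $\Aut(F_n)$. For the pure groups of graphs of infinite rank, we know of no earlier calculation of even the first homology group.

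The case of surfaces gives little reason to expect a simple answer. Palmer and Wu \cite{PW1} found acyclic examples among full mapping class groups, but Domat \cite{domat} proved that the closure of the compactly supported classes of a surface of infinite type is never perfect. Its homology is in fact uncountable in every positive degree \cite{PW2}, already for the Loch Ness monster surface, which has infinite genus and a single end. We will see that graphs behave quite differently. The answer depends only on how many ends are accumulated by loops, and it can be written down in terms of the space $QS^1=\Omega^\infty\Sigma^\infty S^1$.
\begin{center}
\medskip
\begin{tabular}{c|c}
Ends accumulated by loops & $B\PMap(\Gamma)^+$ \\ \hline
One & a point \\
A finite number $k$ & $(QS^1)^{k-1}$ \\
Infinitely many & $\prod_{\mathbb{N}} QS^1$
\end{tabular}
\medskip
\end{center}
No tameness hypothesis on the space of ends is required.

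Several ideas in the proof come from elsewhere. Szymik and Wahl \cite{SW} computed the homology of the Higman--Thompson groups by combining homological stability in an infinite range with group completion, and we follow that plan. Making infinite families disjoint by thinning them out is a device of Wagoner \cite{wag} and of de la Harpe and McDuff \cite{HM}. Our walls are an algebraic form of Hatcher's sphere systems \cite{hat}, and we tether them in the spirit of \cite{HV}. Finally, the group completion we obtain is a locally finite homology theory, just as in the controlled $K$-theory of additive categories due to Pedersen and Weibel \cite{PedW}.

The paper is arranged in four sections. Section 1 states the main theorem and introduces controlled free groupoids. These replace a graph by its fundamental groupoid on the set of all vertices, and replace properness by a condition on the letters occurring in words.

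Section 2 proves homological stability for the automorphism groups of these groupoids. The main point is an exchange argument which allows us to merge sparse subsets of several different bases into a single basis.

Section 3 computes the group completion. We express the monoid of controlled free groupoids as a homotopy colimit of infinite products of monoids of finitely generated ones. To apply Galatius's theorem to all of the factors at once, we show that group completion commutes with these products.

Section 4 returns to graphs. We remove the basepoints introduced in Section 1, prove the main theorem, and deduce its consequences.

\section{Controlled free groupoids}

In this section we state the main theorem and set up the algebra in which it will be proved.

\begin{conv}\label{conv}
The following will be in force for the whole paper.
\begin{itemize}
\item The homology of a group always means its homology as a discrete group. We write $\Sph$ for the sphere spectrum.
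\item A family of non-negative real numbers \emph{tends to zero} if, for each $\varepsilon>0$, all but finitely many of its members are less than $\varepsilon$.
\item Free groupoids are considered over a fixed set of objects. Functors between them are the identity on objects, subgroupoids contain every object, and $*$ is the free product over the objects. We write $\gen{X}$ for the subgroupoid generated by $X$, and compose arrows from left to right.
\item We use normal forms and the Nielsen--Schreier theorem for groupoids \cite{hig}. Normal forms give the following \emph{comparison principle}: if a groupoid is the free product of subgroupoids $A_k$, and also of subgroupoids $B_k\supseteq A_k$, then $A_k=B_k$ for all $k$.
\item A module over a group is \emph{abelian} if commutators act trivially on it. A homomorphism $G\to H$ is an \emph{abelian equivalence} if it induces an isomorphism on homology with coefficients in every abelian $H$-module. Such a map is an isomorphism on abelianizations, so these maps satisfy two-out-of-three.
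\end{itemize}
\end{conv}

\begin{Defi}
Let $\Gamma$ be a connected, locally finite graph. Let $E$ be its space of ends, and let $L\subseteq E$ be the closed set of ends accumulated by loops, meaning those all of whose neighborhoods have infinite rank. The group $\Map(\Gamma)$ consists of the proper homotopy classes of proper maps $\Gamma\to\Gamma$ which have a proper homotopy inverse, and $\PMap(\Gamma)$ is the kernel of its action on $E$.
\end{Defi}

The set $L$ is nonempty exactly when $\Gamma$ has infinite rank. In that case we put $\alpha=|L|-1$ if $L$ is finite, and $\alpha=\aleph_0$ otherwise. We write $\Z^\alpha$ for the direct product of $\alpha$ copies of $\Z$.

\begin{thm}\label{main}
Let $\Gamma$ be a connected, locally finite graph of infinite rank. Then the commutator subgroup of $\PMap(\Gamma)$ is perfect, and there is a weak equivalence
\[
B\PMap(\Gamma)^+\simeq\prod_\alpha QS^1.
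\]
In particular, $H_*(\PMap(\Gamma);\Z)\cong H_*(\prod_\alpha QS^1;\Z)$.
\end{thm}

The proof will be given in Section 4. By the classification of graphs \cite{ADMQ,AB}, we may take $\Gamma$ to be a locally finite rooted tree $T$ with loops attached at some of its vertices. Let $V$ be the set of vertices, and give the edges of $T$ at depth $n$ length $2^{-n}$. The completion of the resulting metric $d$ is the compact space $T\cup E$. Until Section 4 we use only $T$ and the nonempty closed set $L\subseteq E$.

\begin{Defi}
A \emph{located set} is a set $I$ with a function $i\mapsto|i|$ to $V$ such that $d(|i|,L)$ tends to zero. It is \emph{full} if every point of $L$ is a limit of locations $|i|$. A function $f\colon I\to J$ between located sets is \emph{close} if $d(|f(i)|,|i|)$ tends to zero.
\end{Defi}

Every vertex has positive distance from $L$. Thus only finitely many elements of a located set have a given location, and close maps have finite fibers.

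\begin{lem}\label{full}
\begin{enumerate}
\item There is a close bijection between any two full sets. Consequently every located set has a close injection into every full set.
\item Given finitely many full subsets of a located set, we can choose a full subset of each so that the chosen subsets are pairwise disjoint.
\end{enumerate}
\end{lem}
\begin{proof}
For the first claim, enumerate both sets and work alternately in each. At step $n$, match the first unmatched element $i$ with an unmatched element of the other set located within $d(|i|,L)+1/n$ of $|i|$. The statement about injections follows because the disjoint union of a located set and a full set is full.

For the second claim, enumerate the triples consisting of one of the subsets, a point $x$ in a countable dense subset of $L$, and an integer $m\geq1$. For each triple in turn, choose an unused element of that subset located within $1/m$ of $x$.
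\end{proof}

Orient each edge of $T$ away from the root, and locate it at its initial vertex. Fix a set $Z$ of edges of $T$ which is a located set; it may be empty. Let $O$ be the set of components of the forest obtained from $T$ by deleting the interiors of the edges in $Z$, and write $[v]\in O$ for the component of a vertex $v$.

\begin{Defi}
An \emph{edge set} is a located set $Y$ with functions $\partial_0,\partial_1\colon Y\to V$ such that $d(\partial_0y,|y|)$ and $d(\partial_1y,|y|)$ tend to zero. We write $F_Z(Y)$ for the free groupoid with objects $O$ and generators $y\colon[\partial_0y]\to[\partial_1y]$.
\begin{itemize}
\item A family $(g_i)$ of arrows of $F_Z(Y)$, indexed by a located set, is \emph{controlled} if the largest distance from $|i|$ to the location of a letter in the reduced word for $g_i$ tends to zero.
\item A functor $F_Z(Y)\to F_Z(Y')$ is \emph{controlled} if the images of the generators form a controlled family.
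\end{itemize}
\end{Defi}

A given letter occurs in only finitely many members of a controlled family, since otherwise its location would lie in $L$. It follows that controlled functors preserve controlled families, and so are closed under composition.

\begin{Defi}
The groupoid $\mb{C}_Z$ has as objects the $F_Z(Y)$, and as morphisms the controlled functors with controlled inverse. It is symmetric monoidal under $*$. We write $G_Z(Y)$ for the automorphism group of $F_Z(Y)$ in $\mb{C}_Z$. A \emph{basis} of an object $\G$ is the image of an edge set $Y$ under a morphism $F_Z(Y)\to\G$ of $\mb{C}_Z$, with the locations and endpoints inherited from $Y$.
\end{Defi}

A subgroupoid generated by part of a basis is again an object of $\mb{C}_Z$, and its notion of control does not depend on the basis used. We will often change a basis $\fb$ by the following \emph{elementary move}. Given $\fs\subseteq\fb$ and controlled families $(p_s)_{s\in\fs}$ and $(q_s)_{s\in\fs}$ in $\gen{\fb\setminus\fs}$, replace each $s$ by $p_ss^{\pm1}q_s$, assuming that these composites are defined. The inverse substitution has the same form, so the result is a basis.

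When $Z$ is empty there is just one object, and $F_\emptyset(Y)$ is the free group on $Y$. Identifying all of the objects gives a symmetric monoidal functor $c\colon\mb{C}_Z\to\mb{C}_\emptyset$. There is also a homomorphism in the other direction. The set $Z$ is itself an edge set, and $F_Z(Z)$ has exactly one arrow from $[v]$ to $[v']$, spelled by the edges of $Z$ on the geodesic from $v$ to $v'$. All of these edges lie within $d(v,v')$ of $v$. Deleting the letters of $Z$ from words, and reinserting them along geodesics, are therefore mutually inverse operations which preserve control. They give an injection
\[
\iota\colon G_\emptyset(Y)\longrightarrow G_Z(Z\sqcup Y)
\]
whose image is the subgroup fixing every element of $Z$.

\begin{Defi}
An object $\G$ of $\mb{C}_Z$ is \emph{connected} if there is a controlled functor $F_Z(Z)\to\G$. It is \emph{large} if it is connected and some basis contains a full set of \emph{loops}, that is, of arrows with equal source and target.
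\end{Defi}

\begin{rem}\label{conn}
Let $\G$ be connected.
\begin{enumerate}
\item If $I$ is a located set, and $v_i,v_i'$ are vertices whose distances from $|i|$ tend to zero, then the images of geodesics give a controlled family of arrows $[v_i]\to[v'_i]$ in $\G$.
\item If we remove a set of loops from a basis of $\G$, then the remaining elements generate a connected groupoid. Indeed, sending those loops to identities defines a controlled functor.
\end{enumerate}
\end{rem}

\begin{lem}\label{large}
\begin{enumerate}
\item If $B$ is connected and there is a close bijection $Y\to Y'$ of edge sets, then there is an isomorphism $B*F_Z(Y)\cong B*F_Z(Y')$ which is the identity on $B$.
\item The free product of a large object with any object is large, and any two large objects are isomorphic.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim is an elementary move, using the arrows given by Remark \ref{conn}(1). The statement about free products is immediate. Now write a large object as $F_Z(Y)*F_Z(\Lambda)$ with $\Lambda$ a full set of loops, so that $F_Z(Y)$ is connected. Fix a full edge set $\Lambda_0$. Applying the first claim and Lemma \ref{full} twice gives
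\[
F_Z(Y)*F_Z(\Lambda)\cong F_Z(Y)*F_Z(Z\sqcup\Lambda)=F_Z(Z)*F_Z(Y\sqcup\Lambda)\cong F_Z(Z)*F_Z(\Lambda_0).\qedhere
\]
\end{proof}

\section{Homological stability}

The goal of this section is the following theorem. The condition on elements of order two will turn out to be automatic.

\begin{thm}\label{stab}
Let $B$ be large, let $Y$ be an edge set, and let $M$ be an abelian module over $\Aut(B*F_Z(Y))$ on which elements of order two act trivially. Then the homomorphism $\varphi\mapsto\varphi*1$ induces an isomorphism
\[
H_*(\Aut(B);M)\cong H_*(\Aut(B*F_Z(Y));M).
\]
\end{thm}

As usual, we need a contractible space on which the group acts. Its simplices will involve arrows with prescribed endpoints, which are hard to move out of each other's way. We therefore begin with a simpler poset in which the endpoints are forgotten.

\begin{Defi}
Let $\fb$ be a basis of $\G$. The \emph{wall} of $s\in\fb$ is the function on the arrows of $\G$ which counts the occurrences of $s^{\pm1}$ in reduced words. A \emph{system} in $\G$ is the set $\sigma$ of walls of the elements of a full subset $\fs$ of some basis $\fb$, where $\gen{\fb\setminus\fs}$ is required to be large. We say that $(\fb,\fs)$ \emph{represents} $\sigma$, and write $\Sys(\G)$ for the poset of systems under inclusion.
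\end{Defi}

\begin{rem}\label{walls}
By normal forms, the wall of $s$ depends only on $s$ and $\gen{\fb\setminus\{s\}}$. It is unchanged when $s$ is multiplied on either side by an arrow of that subgroupoid. In particular, an elementary move on $\fs$ preserves the walls of its elements.

The subgroupoid $B_\sigma=\gen{\fb\setminus\fs}$ is the common zero set of the walls in $\sigma$, so it depends only on $\sigma$. Suppose $(\fb',\fs')$ also represents $\sigma$, and that $s'\in\fs'$ has the same wall as $s\in\fs$. Evaluating the walls of $\sigma$ on $s'$ shows that $s'=ps^{\pm1}q$ with $p,q\in B_\sigma$. Hence $s\mapsto s'$ is close, and it makes sense to speak of full subsets of $\sigma$. Every full subset of a system is a system, by Lemma \ref{large}.
\end{rem}

\begin{lem}\label{merge}
Let $\fb_1,\ldots,\fb_r$ be bases of $\G$, and let $\fs_k\subseteq\fb_k$ be full subsets. Then there are full subsets $\ft_k\subseteq\fs_k$, and a basis containing the $\ft_k$ as pairwise disjoint subsets, in which each element of $\ft_k$ has the same wall as it has in $\fb_k$.
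\end{lem}
\begin{proof}
Fix a basis $\fa$. We first exchange a single element $s$ of a basis $\fb$ into $\fa$. Define three finite sets as follows.
\begin{itemize}
\item $A$ consists of the elements of $\fa$ whose $\fb$-words involve $s$.
\item $P$ consists of the elements of $\fb$ occurring in those words. Note that $s\in P$.
\item $N(s)$ consists of $A$ and the elements of $\fa$ occurring in the $\fa$-words for the elements of $P$.
\end{itemize}
Let $C$ be generated by $N(s)\setminus A$ and $P\setminus\{s\}$. Then $C$ lies in both $\gen{N(s)}$ and $\gen{\fb\setminus\{s\}}$, while $C$ and $s$ together generate $\gen{N(s)}$. Therefore
\[
\gen{N(s)}=C*\gen{s}.
\]
As $C$ is finitely generated, it is free on a finite set. We may thus replace $N(s)$ in $\fa$ by $s$ and a free generating set of $C$. The elements other than $s$ then generate $\gen{\fa\setminus N(s)}*C$. This is contained in $\gen{\fb\setminus\{s\}}$, so the two are equal by the comparison principle. Hence the wall of $s$ has not changed.

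Since the changes of basis between $\fa$ and $\fb$ are controlled, the largest distance from $|s|$ to the location of an element of $N(s)$ tends to zero as $s$ ranges over $\fb$. In particular, a given finite subset of $\fa$ meets only finitely many of the $N(s)$. Proceeding as in Lemma \ref{full}(2), we can therefore choose full subsets $\ft_k\subseteq\fs_k$ so that the sets $N(s)$ belonging to all of the chosen elements are pairwise disjoint. Perform all of these exchanges at once, locating at $|s|$ the elements which replace $N(s)$. The substitution and its inverse take place inside the subgroupoids $\gen{N(s)}$, so both are controlled. The subgroupoid generated by the complement of a chosen element $s$ is still $\gen{\fa\setminus N(s)}*C$.
\end{proof}

\begin{prop}\label{sys}
If $\G$ is large, then $\Sys(\G)$ is contractible.
\end{prop}
\begin{proof}
Splitting a full set of loops into two full subsets shows that systems exist. It is enough to prove that the inclusion of a finite nonempty subposet $\mathcal{Q}$ is nullhomotopic.

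Each $B_\sigma$ is connected, so after an elementary move we may represent each $\sigma\in\mathcal{Q}$ by a set of loops. Apply Lemma \ref{merge} to these representations, listing one of them twice. We obtain a basis containing disjoint full sets of loops $\ft_\sigma$, whose walls belong to $\sigma$, and one further full set of loops. By Remark \ref{conn}(2), the complement of $\bigcup_\sigma\ft_\sigma$ in this basis generates a large groupoid. Hence the walls of $\bigcup_\sigma\ft_\sigma$ form a system $\sigma_\infty$.

Let $g(\sigma)$ be the set of walls of all the $\ft_\tau$ with $\tau\in\mathcal{Q}$ and $\tau\subseteq\sigma$. Then $g\colon\mathcal{Q}\to\Sys(\G)$ is order-preserving, and $\sigma\supseteq g(\sigma)\subseteq\sigma_\infty$. This gives the nullhomotopy.
\end{proof}

We can now prescribe the endpoints. Fix a nonempty edge set $Y$.

\begin{Defi}
The semi-simplicial set $W(\G)$ has as $p$-simplices the pairs $x=(y,B)$ consisting of
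\begin{itemize}
\item arrows $y^k_e\colon[\partial_0e]\to[\partial_1e]$ of $\G$, located at $|e|$, for $0\leq k\leq p$ and $e\in Y$, and
\item a large subgroupoid $B$,
\end{itemize}
such that the $y^k_e$ and a basis of $B$ together form a basis of $\G$. The $k$th face omits the family $y^k$ and replaces $B$ by $B*\gen{y^k}$. We write $\omega(x)$ for the set of walls of the $y^k_e$.
\end{Defi}

The vertices of a simplex are distinct, so $W(\G)$ has the homotopy type of its poset of simplices.

\begin{prop}\label{W}
If $\G$ is large, then $W(\G)$ is contractible.
\end{prop}
\begin{proof}
We use two facts about posets. First, a poset has the same homotopy type as its poset of closed intervals, ordered by inclusion \cite{walker}. Second, suppose that a relation between two posets is closed under passing to smaller elements in each variable. If the elements related to any given element form a contractible poset, then the two posets are homotopy equivalent \cite[Corollary 1.8]{quillen-p}.

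Say that a simplex $x=(y,B)$ is \emph{subordinate} to an interval $[\sigma,\sigma']$ in $\Sys(\G)$ if
\begin{enumerate}
\item $\omega(x)\subseteq\sigma$ and $\sigma\setminus\omega(x)$ is full, and
\item every wall in $\sigma'\setminus\omega(x)$ vanishes on every $y^k_e$.
\end{enumerate}
This relation passes to faces and to subintervals. In view of Proposition \ref{sys}, it remains to check the two contractibility conditions.

First fix $[\sigma,\sigma']$. Represent $\sigma'$ by $(\fb,\fs')$, and let $\fs\subseteq\fs'$ correspond to $\sigma$. For a subordinate simplex, the reduced words have the form
\begin{equation}\label{form}
y^k_e=p^k_e\,(s^k_e)^{\pm1}\,q^k_e,\qquad s^k_e\in\fs,\quad p^k_e,q^k_e\in B_{\sigma'}.
\end{equation}
The $s^k_e$ are distinct, their complement in $\fs$ is full, and their complement in $\fb$ generates $B$. Conversely, a controlled family of this kind defines a subordinate simplex, by an elementary move. Thus an ordered list of subordinate vertices spans a subordinate simplex, necessarily unique, exactly when they use disjoint subsets of $\fs$ and leave a full subset unused. Moreover, for any full $\ft\subseteq\fs$ with full complement, there is a vertex which uses only elements of $\ft$. To construct it, choose a close injection $Y\to\ft$ and apply Remark \ref{conn}(1) to $B_{\sigma'}$.

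Let $X$ be a finite nonempty complex of subordinate simplices. By Lemma \ref{full}, we can choose two full sets $\ft_x,\ft'_x\subseteq\fs$ unused by $x$, for each simplex $x$ of $X$, so that all of these sets are pairwise disjoint. Choose a vertex $v_x$ using only $\ft_x$. If $x\leq x_0<\cdots<x_m$ are simplices of $X$, then the vertices of $x$ followed by $v_{x_0},\ldots,v_{x_m}$ span a subordinate simplex, since $\ft'_{x_0}$ remains unused. These simplices define a map on the standard triangulation of $X\times[0,1]$ which has $X$ at one end and its barycentric subdivision at the other. The second end maps into the single simplex spanned by all of the $v_x$, listed in an order refining the face relation. Hence the subordinate simplices form a contractible complex.

Now fix $x=(y,B)$. The intervals to which $x$ is subordinate are precisely the intervals in the poset of those $\sigma$ for which $x$ is subordinate to $[\sigma,\sigma]$. By \eqref{form}, such a $\sigma$ is represented in a basis consisting of $y$ and a basis of $B$. Restricting the walls in $\sigma\setminus\omega(x)$ to $B$ therefore gives a system in $B$. Conversely, a wall of $B$ extends to $\G=B*\gen{y}$ by summing over the syllables which lie in $B$, and we can then adjoin $\omega(x)$. These constructions are mutually inverse, so our poset is isomorphic to $\Sys(B)$. It is contractible by Proposition \ref{sys}.
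\end{proof}

What remains is the standard spectral sequence argument, for which see \cite{RWW}.

\begin{proof}[Proof of Theorem \ref{stab}]
We may assume that $Y$ is nonempty. Put $\G=B*F_Z(Y)$. By Lemma \ref{large}, the group $\Aut(\G)$ acts transitively on the $p$-simplices of $W(\G)$. The same lemma lets us choose $p$-simplices $x_p=(y^0,\ldots,y^p,B_p)$ such that $B_0=B$ and $x_{p-1}$ is the last face of $x_p$. Put $B_{-1}=\G$. The stabilizer of $x_p$ is $\Aut(B_p)$, so Proposition \ref{W} gives a spectral sequence
\[
E^1_{p,q}=H_q(\Aut(B_p);M),\qquad p\geq-1,
\]
converging to zero.

Any face of $x_p$ is carried to $x_{p-1}$ by an automorphism which permutes the families $y^0,\ldots,y^p$ and is the identity on $B_p$. This automorphism centralizes $\Aut(B_p)$. It is a product of elements of order two, so it acts trivially on $M$. All of the faces therefore induce the same map on homology. Thus $d^1\colon E^1_{p,q}\to E^1_{p-1,q}$ is zero for odd $p$, and for even $p$ it is the stabilization map for $B_{p-1}\cong B_p*F_Z(Y)$.

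Suppose that the theorem holds in degrees less than $q$, for all $B$ and $M$. Then the rows of $E^2$ below the $q$th vanish, so $E^2_{-1,q}$ and $E^2_{0,q}$ survive to $E^\infty$ and must be zero. These groups are the cokernel and the kernel of the stabilization map in degree $q$.
\end{proof}

\section{Group completion}

This section identifies the homology which appears in Theorem \ref{stab}. For a symmetric monoidal groupoid $\mb{S}$, we write $K(\mb{S})$ for the connective spectrum obtained by group completing the $E_\infty$-monoid $B\mb{S}$. We will use three standard facts.
\begin{itemize}
\item Group completion preserves colimits, and sifted colimits of $E_\infty$-monoids are computed on underlying spaces \cite{lurie}.
\item The homology of $\Omega^\infty K(\mb{S})$ is the localization of $H_*(B\mb{S})$ at $\pi_0B\mb{S}$ \cite{MS}. Moreover, if every object is a summand of some power of an object $s$, then the map to $\Omega^\infty K(\mb{S})$ from the telescope of $B\mb{S}$ under addition of $s$ is acyclic \cite{RW}.
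\item If translations in $\mb{S}$ are faithful, then $\Omega^\infty K(\mb{S})$ is the classifying space of Quillen's symmetric monoidal category $\mb{S}^{-1}\mb{S}$ \cite{gray}.
\end{itemize}

For a finite nonempty set $X$, let $\mb{F}_X$ be the groupoid of finitely generated free groupoids with object set $X$, which is symmetric monoidal under $*$. When $X$ is a point, we write $\mb{F}$; this is the groupoid of finitely generated free groups. Galatius's theorem \cite{gal} says that $K(\mb{F})\simeq\Sph$, with the rank giving the isomorphism $\pi_0\cong\Z$.

\begin{lem}\label{finite}
The functor $c\colon\mb{F}_X\to\mb{F}$ which identifies all of the objects induces an equivalence $K(\mb{F}_X)\simeq K(\mb{F})$.
\end{lem}
\begin{proof}
Let $j\colon\mb{F}\to\mb{F}_X$ place a group at a chosen object, so that $cj\cong1$. Let $\Theta$ be the groupoid with exactly one arrow between any two elements of $X$. There are isomorphisms
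\[
A*\Theta\cong\Theta\times c(A)\cong jc(A)*\Theta,
\]
natural in $A$. Hence $jc$ induces the identity on homology once $[\Theta]$ has been inverted, and so it induces an equivalence on $K$.
\end{proof}

We need the same calculation for infinite products. For Waldhausen categories with cylinder functors, the compatibility of $K$-theory with products is a theorem of Carlsson \cite{carl}. Kasprowski and Winges \cite{KW} proved it for exact categories by shortening complexes to a bounded length. Neither setting includes ours, so we give a direct proof, also by shortening.

Let $P$ be the set of integers, ordered so that each odd integer lies below its two neighbors. For a category $\A$ with a base object, let $\Omega\A$ be the category of functors from $\{k\in P:k\leq0\}$ to $\A$ which are constant at the base object far to the left and also take that value at $0$. Its morphisms are the natural transformations which are identities far to the left and at $0$. The next lemma is a form of a result of Evrard \cite{evrard}.

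\begin{lem}\label{loops}
Realizing paths gives a weak equivalence $B\Omega\A\simeq\Omega B\A$.
\end{lem}
\begin{proof}
Let $\mathcal{P}$ be defined like $\Omega\A$, but with no condition at $0$. The maps $k\mapsto\min(k,-j)$ preserve the order of $P$, and consecutive ones are comparable. Precomposing with them contracts any finite part of $\mathcal{P}$, so $\mathcal{P}$ is contractible.

Evaluation at $0$ makes $\mathcal{P}$ cofibered over $\A$. An arrow $u\colon a\to a'$ induces the functor $u_!$ on fibers which composes the last arrow of a path with $u$. Let $u^*$ append the zigzag $a'\xleftarrow{u}a\xrightarrow{1}a$ to a path, and let $\delta$ append two identity arrows. There are natural transformations $\delta\Rightarrow u^*u_!$ and $u_!u^*\Rightarrow\delta$. On any finite part of a fiber, $\delta$ is homotopic to the identity: slide the two identity arrows to the left one place at a time, each slide being a natural transformation in one direction or the other. Therefore every $u_!$ is a weak equivalence, and Quillen's Theorem B \cite{quillen-k} gives the result.
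\end{proof}

\begin{prop}\label{products}
Let $(\mb{S}_i)$ be a family of symmetric monoidal groupoids in which translations are faithful. Then $K(\prod_i\mb{S}_i)\to\prod_iK(\mb{S}_i)$ is an equivalence.
\end{prop}
\begin{proof}
For a symmetric monoidal category $\mathcal{B}$, write $K_0(\mathcal{B})$ for the Grothendieck group of the monoid $\pi_0B\mathcal{B}$. We first show that $K_0$ preserves products. The comparison map is surjective, since every class is a difference of two objects. If $[x]=[x']$ in $K_0(\mathcal{B})$, then there is a zigzag
\[
x\oplus z=u_0\to v_1\leftarrow u_1\to\cdots\to v_m\leftarrow u_m=x'\oplus z.
\]
Add up the arrows pointing in each direction, and put $w=z\oplus u_1\oplus\cdots\oplus u_{m-1}$. We obtain a zigzag $x\oplus w\to\bigoplus_j v_j\leftarrow x'\oplus w$ of length two. Zigzags of a fixed length can be assembled over any family of categories, so the comparison map is injective.

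Quillen's construction $\mb{S}^{-1}\mb{S}$ commutes with products of categories. It therefore suffices to prove that $\A\mapsto\pi_nB\A$ preserves products of symmetric monoidal categories $\A$ for which $\pi_0B\A$ is a group. We have just done so for $n=0$. For $n\geq1$, let $Q=P/4\Z$, a poset whose classifying space is a circle. We will show that $\pi_nB\A$ is a natural retract, as a set, of $K_0(\Fun(Q^n,\A))$. The latter preserves products, and a retract of a bijection is a bijection, so this will finish the proof.

By Lemma \ref{loops}, we have $\pi_nB\A\cong\pi_0B\Omega^n\A$, with the unit as base object. An object of $\Omega^n\A$ extends to a functor $f\colon P^n\to\A$ which is constant at the unit outside a finite set. For large $m$, we can regard $f$ as a functor on $(P/4m\Z)^n$. Summing over the fibers of the covering $(P/4m\Z)^n\to Q^n$ gives a functor $\bar f\colon Q^n\to\A$, which is independent of $m$ up to isomorphism. A morphism $f\to f'$ gives a morphism $\bar f\to\bar f'$. We thus have natural maps
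\[
\pi_nB\A\longrightarrow K_0(\Fun(Q^n,\A))\longrightarrow[(S^1)^n,B\A]\longrightarrow\pi_nB\A.
\]
The last two use that $B\A$ is an infinite loop space, and the last is induced by a fixed stable section of the collapse map $(S^1)^n_+\to S^n$.

The class of $B\bar f$ is the transfer of the class of $Bf$ along a finite covering of tori \cite{KP}. We can deform $Bf$ to a map supported in a small ball which the covering maps homeomorphically onto its image. The transfer is then the same map, supported in the image ball. Hence $B\bar f$ is homotopic to the collapse map followed by $[f]\in\pi_nB\A$, and the composite above is the identity.
\end{proof}

We next assemble $\mb{C}_Z$ out of such products.

\begin{Defi}
Let $\mb{Loc}$ be the category of located sets and close maps. For a located set $I$, consider the families $(V_i)_{i\in I}$ of finite nonempty sets of vertices for which $\max_{v\in V_i}d(v,|i|)$ tends to zero. We define $\mb{F}_Z(I)$ to be the directed union, over these families, of the symmetric monoidal groupoids
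\[
\prod_{i\in I}\mb{F}_{[V_i]},
\]
where $[V_i]$ is the image of $V_i$ in $O$.
\end{Defi}

Taking free products over the fibers of a close map makes $\mb{F}_Z$ a pseudofunctor on $\mb{Loc}$. Taking the free product over all of $I$ gives compatible symmetric monoidal functors $\mb{F}_Z(I)\to\mb{C}_Z$. Lemma \ref{finite} and Proposition \ref{products} show that
\begin{equation}\label{moore}
K(\mb{F}_Z(I))\xrightarrow{\ c\ }K(\mb{F}_\emptyset(I))=K(\mb{F}^I)\longrightarrow\prod_I\Sph
\end{equation}
are equivalences.

\begin{Defi}
A \emph{decomposition} of an object $\G$ of $\mb{C}_Z$ is a set of nontrivial, finitely generated subgroupoids, called \emph{blocks}, with the following property. The blocks can be given locations and finite free generating sets so that these generators, each located with its block, form a basis of $\G$. We write $\Dec(\G)$ for the poset of decompositions, with $D\leq D'$ if every block of $D$ lies in a block of $D'$.
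\end{Defi}

The locations of the blocks are determined up to closeness. If $D\leq D'$, then the induced map on blocks is close, and each block of $D'$ is the free product of the blocks of $D$ which it contains.

\begin{lem}\label{dec}
The poset $\Dec(\G)$ is contractible.
\end{lem}
\begin{proof}
Any basis gives a decomposition, so the poset is nonempty. Let $\mathcal{Q}$ be a finite nonempty subposet. We will find $\hat D\geq D$ for each $D\in\mathcal{Q}$, and a decomposition $D_\infty$ lying below every $\hat D$. Granting this, let $g(D)$ consist of the nontrivial subgroupoids obtained by intersecting one block from each $\hat D'$ with $D'\in\mathcal{Q}$ and $D'\geq D$. These intersections are free products of blocks of $D$, and also of blocks of $D_\infty$. Thus $g$ is an order-preserving map to $\Dec(\G)$ with $D\leq g(D)\geq D_\infty$, and the inclusion of $\mathcal{Q}$ is nullhomotopic.

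Choose a basis for each member of $\mathcal{Q}$ as in the definition, and let $\fb_1,\fb_2,\ldots$ run through these bases periodically. We will choose integers $1=n_1<n_2<\cdots$. A \emph{$j$-branch} is a subtree consisting of a vertex of depth $n_j+1$ and its descendants. Let $H_j$ be generated by the elements of $\fb_j$ located at depth at most $n_j$. For each $j$-branch $U$, let $R_j^U$ be generated by the elements of $\fb_j$ located in $U$. Then $\G$ is the free product of $H_j$ and the $R_j^U$.

Suppose that $n_j$ has been chosen. Call $b\in\fb_{j+1}$ \emph{regular} if it is located in a $j$-branch $U$ and belongs to $R_j^U$. By control, only finitely many elements are irregular. Choose $n_{j+1}$ so large that
\begin{itemize}
\item the irregular elements are located at depth at most $n_{j+1}$, and
\item $H_{j+1}$ contains $H_j$ and every $\fb_j$-letter of an irregular element.
\end{itemize}
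Let $C_j^U$ be generated by those $\fb_j$-letters of irregular elements which are located in $U$, together with the regular elements located in $U$ at depth at most $n_{j+1}$. Then $C^U_j\subseteq R^U_j\cap H_{j+1}$, and $H_{j+1}$ is generated by $H_j$ and the $C_j^U$. It is therefore their free product. We also have $R_{j+1}^{U'}\subseteq R_j^U$ whenever $U'\subseteq U$.

The $H_j$ exhaust $\G$, so $\G$ is the free product of $H_1$ and all of the $C_j^U$. By the comparison principle,
\begin{equation}\label{branch}
R_j^U\ \text{ is the free product of the $C_{j'}^{U'}$ with $j'\geq j$ and $U'\subseteq U$.}
\end{equation}
Let $D_\infty$ consist of the nontrivial subgroupoids among $H_1$ and the $C_j^U$. Locate $H_1$ at the root of $T$ and $C_j^U$ at the root of $U$. If $C^U_j$ is nontrivial, then some element of $\fb_j$ is located in $U$, so $D_\infty$ is a located set. The diameters of the $j$-branches tend to zero with $j$. Applying \eqref{branch} to those $j$ for which $\fb_j=\fb_1$ therefore shows that the substitutions between $\fb_1$ and free generating sets of the blocks are controlled in both directions. Hence $D_\infty$ is a decomposition.

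Finally, let $j_1<j_2<\cdots$ be the indices at which the basis chosen for $D$ occurs. Define $\hat D$ to consist of the nontrivial subgroupoids among $H_{j_1}$ and the $R_{j_k}^U\cap H_{j_{k+1}}$. This decomposition is obtained by grouping the blocks of $D$ according to their locations, so $D\leq\hat D$. By \eqref{branch}, we also have $D_\infty\leq\hat D$.
\end{proof}

\begin{prop}\label{hocolim}
The map $\hocolim_{I\in\mb{Loc}}K(\mb{F}_Z(I))\to K(\mb{C}_Z)$ is an equivalence.
\end{prop}
\begin{proof}
The category $\mb{Loc}$ has finite coproducts and is therefore sifted. Thus it is enough to prove that $\hocolim_IB\mb{F}_Z(I)\to B\mb{C}_Z$ is a weak equivalence of spaces. The source is the classifying space of the Grothendieck construction on $\mb{F}_Z$ \cite{thom}. An object of the comma category over $\G$ consists of a located set $I$, an object $(A_i)$ of $\mb{F}_Z(I)$, and an isomorphism from the free product of the $A_i$ to $\G$. Discarding those $i$ for which $A_i$ is trivial gives an endofunctor with a natural transformation to the identity. It retracts the comma category onto a full subcategory equivalent to $\Dec(\G)$. The result follows from Lemma \ref{dec} and Quillen's Theorem A \cite{quillen-k}.
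\end{proof}

\begin{thm}\label{K}
The map $c\colon K(\mb{C}_Z)\to K(\mb{C}_\emptyset)$ is an equivalence, and both spectra are equivalent to $\Sigma\prod_\alpha\Sph$.
\end{thm}
\begin{proof}
The first statement follows from Proposition \ref{hocolim} and \eqref{moore}. The Eilenberg--Mac~Lane spectrum $H\Z$ has finite skeleta, so smashing with it preserves products of connective spectra. Thus the homology of the spectrum $K(\mb{F}_Z(I))$ is $\Z^I$, concentrated in degree zero. It is detected by ranks, so close maps act on it by summing over fibers. By Proposition \ref{hocolim}, the homology of $K(\mb{C}_Z)$ is the derived colimit of the functor $I\mapsto\Z^I$ on $\mb{Loc}$.

Let $T_L$ be the union of the rays from the root to the points of $L$. Its vertices form a full located set $V_L$. Every located set has a close map to $V_L$, so the functors
\[
I\longmapsto\Z[\Hom(I,V_L)^{p+1}]
\]
form a resolution of the constant contravariant functor $\Z$. Consider the sets $R\subseteq V_L^{p+1}$ of tuples whose diameters tend to zero, located by their first coordinates. The functor $\Hom(-,V_L)^{p+1}$ is the directed union of the representable functors $\Hom(-,R)$. Our resolution is therefore flat, and the derived colimit is the homology of the complex
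\[
C_p=\bigcup_R\Z^R.
\]
This consists of the possibly infinite sums of tuples in $V_L^{p+1}$ whose diameters tend to zero, with the usual differential.

The complex $\Z[V_L^{\bullet+1}]$ of finite sums is chain homotopy equivalent to the cellular chain complex of $T_L$. By acyclic carriers, the maps and homotopies can be chosen to send each tuple or cell to a chain supported in its convex hull. In a tree, passing to the convex hull does not increase diameters. These maps and homotopies therefore extend to infinite sums, and show that $C_\bullet$ computes the locally finite homology of $T_L$.

Since $T_L$ is connected and noncompact, this homology vanishes in degree zero. In degree one it is the group of integer flows on $T_L$. Constructing a flow outwards from the root, we have $m-1$ free choices at a vertex with $m$ children, so this group is $\Z^\alpha$. Hence $K(\mb{C}_Z)$ is a Moore spectrum with homology $\Z^\alpha$ in degree one. So is $\Sigma\prod_\alpha\Sph$, and Moore spectra are determined up to equivalence by their homology.
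\end{proof}

\begin{cor}\label{plus}
Let $\G$ be large.
\begin{enumerate}
\item The map $B\Aut(\G)\to\Omega^\infty K(\mb{C}_Z)\simeq\prod_\alpha QS^1$ is acyclic.
\item The homomorphisms $\Aut(\G)\to\Aut(\G*F_Z(Y))$ and $c\colon\Aut(\G)\to\Aut(c\G)$ are abelian equivalences.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma \ref{large}, the free product of $\G$ with any object is isomorphic to $\G$. The telescope of $B\mb{C}_Z$ under $-*\G$ is therefore $\hocolim_nB\Aut(\G^{*n})$, and its map to $\Omega^\infty K(\mb{C}_Z)$ is acyclic. Theorem \ref{stab} with $M=\Z$ now gives $H_1(\Aut(\G))\cong\Z^\alpha$. This group is torsion-free, so Theorem \ref{stab} applies to every abelian module. Hence all of the stabilization maps are abelian equivalences. Every local system on an infinite loop space is abelian, so the first claim follows. The statement about $c$ is a consequence of the first claim and Theorem \ref{K}, since $c\G$ is also large.
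\end{proof}

\begin{cor}\label{iota}
If $Y$ is a full edge set, then $\iota\colon G_\emptyset(Y)\to G_Z(Z\sqcup Y)$ is an abelian equivalence.
\end{cor}
\begin{proof}
Suppose first that $F_Z(Y)$ is large. The composite
\[
G_Z(Y)\xrightarrow{\ c\ }G_\emptyset(Y)\xrightarrow{\ \iota\ }G_Z(Z\sqcup Y)
\]
sends $\varphi$ to the automorphism which fixes $Z$ and induces $c(\varphi)$ when the letters of $Z$ are deleted. This automorphism is $1*\varphi$. Both $c$ and the composite are abelian equivalences by Corollary \ref{plus}, and hence so is $\iota$. For any two full edge sets $Y$ and $Y'$, Lemma \ref{large}(1) gives an isomorphism $F_Z(Z\sqcup Y)\cong F_Z(Z\sqcup Y')$ fixing $Z$. This identifies the images of the two maps $\iota$, so the general case follows.
\end{proof}

\section{Mapping class groups}

We now return to the graph $\Gamma$, which consists of the tree $T$ and a set $S$ of loops. Locating each loop at its vertex makes $S$ a full edge set. We first fix all of the vertices of $\Gamma$, and then show that doing so has no effect on homology.

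\begin{Defi}
Let $\pi(\Gamma)$ be the fundamental groupoid of $\Gamma$ on the set $V$. A family of reduced edge paths is \emph{locally finite} if each vertex lies on only finitely many of them. An endofunctor $\varphi$ of $\pi(\Gamma)$ is \emph{proper} if the paths $\varphi(e)$, for $e$ an edge, form a locally finite family. We write $A(\Gamma)$ for the group of proper functors with proper inverse.
\end{Defi}

Let $\Pi$ be the group of locally finite families $(\gamma_v)_{v\in V}$ in which $\gamma_v$ is a closed path based at $v$. Such a family acts on $\pi(\Gamma)$ by conjugation, sending an edge $e$ from $v$ to $w$ to $\gamma_ve\gamma_w^{-1}$. Since $\pi_1(\Gamma)$ has trivial center, this embeds $\Pi$ in $A(\Gamma)$.

\begin{lem}\label{exact}
There is a short exact sequence $1\to\Pi\to A(\Gamma)\to\PMap(\Gamma)\to1$.
\end{lem}
\begin{proof}
A nullhomotopic closed path in a graph can be contracted within its image. It follows that proper functors are the same as proper self-maps of $\Gamma$ fixing $V$, taken up to proper homotopy relative to $V$. Such maps fix every end, so we have a homomorphism $A(\Gamma)\to\PMap(\Gamma)$. If a proper functor is properly homotopic to the identity, then it is conjugation by the tracks of the vertices, which form an element of $\Pi$. Conversely, an element of $\Pi$ defines a proper homotopy on $V$, and this extends over each edge within the image of the boundary of the corresponding square. Thus the kernel is $\Pi$.

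Now let $f$ represent an element of $\PMap(\Gamma)$. We may assume that $f(V)\subseteq V$. Since $f$ extends continuously by the identity on $E$, the distances $d(f(v),v)$ tend to zero. The geodesics from $f(v)$ to $v$ in $T$ then form a locally finite family. By proper homotopy extension \cite[Section 2]{AB}, we may assume that $f$ fixes $V$, and so defines a proper functor $\varphi$. In the same way, a proper homotopy inverse of $f$ defines a proper functor $\psi$. Both $\varphi\psi$ and $\psi\varphi$ belong to $\Pi$, so $\varphi\in A(\Gamma)$.
\end{proof}

\begin{prop}\label{based}
The subgroup of $A(\Gamma)$ fixing every edge of $T$ is $G_\emptyset(S)$, and its inclusion in $A(\Gamma)$ is an abelian equivalence.
\end{prop}
\begin{proof}
A functor $\varphi$ is proper exactly when the diameters of the sets of vertices on the paths $\varphi(e)$ tend to zero. Indeed, a path which avoids a large finite subtree has small diameter, while a path of small diameter starting near $E$ avoids any given vertex. Let $Z$ be a located set of edges of $T$. Collapsing the edges of $T$ outside $Z$ then identifies the subgroup of $A(\Gamma)$ which fixes those edges with $G_Z(Z\sqcup S)$. Taking $Z$ empty gives the first statement, and for general $Z$ the inclusion of $G_\emptyset(S)$ is the map $\iota$.

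Let $\varphi\in A(\Gamma)$. An end outside $L$ has a neighborhood in $\Gamma$ which is a tree. For all but finitely many edges $e$ of that tree, the reduced path $\varphi(e)$ stays in it and has the same endpoints as $e$, so that $\varphi(e)=e$. By compactness of $T\cup E$, the edges of $T$ moved by $\varphi$ form a located set. Hence $A(\Gamma)$ is the directed union of the groups $G_Z(Z\sqcup S)$. Homology commutes with directed unions, so Corollary \ref{iota} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A_p$ be the fiber product of $p+1$ copies of $A(\Gamma)$ over $\PMap(\Gamma)$. Let $\Gamma_p$ be obtained from $\Gamma$ by attaching, at each vertex $v$, new edges $w_{v,1},\ldots,w_{v,p}$ leading to new vertices of valence one. An element of $A(\Gamma_p)$ consists of an element $\varphi\in A(\Gamma)$ and $p$ families in $\Pi$, which record the images $\gamma_{v,k}w_{v,k}$ of the new edges. The edges $w_{v,k}$, for fixed $k$, identify the full subgroupoid on their new endpoints with $\pi(\Gamma)$. On this subgroupoid our element acts as $\varphi$ followed by conjugation by $(\gamma_{v,k}^{-1})$. By Lemma \ref{exact}, restriction to $V$ and to these $p$ sets of endpoints therefore gives an isomorphism
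\[
A(\Gamma_p)\cong A_p.
\]
The diagonal copy of $A(\Gamma)$ corresponds to the subgroup fixing the new edges.

The graph $\Gamma_p$ is again a tree with loops attached. It has the same ends, the same loops $S$, and the same notion of control on $S$. Proposition \ref{based}, applied to $\Gamma$ and to $\Gamma_p$, shows that both $G_\emptyset(S)\to A(\Gamma)$ and $G_\emptyset(S)\to A_p$ are abelian equivalences. Hence so is the diagonal $A(\Gamma)\to A_p$.

The map $A(\Gamma)\to\PMap(\Gamma)$ is surjective. The simplicial space $BA_\bullet$ is therefore the \v{C}ech nerve of $BA(\Gamma)\to B\PMap(\Gamma)$, and its realization is $B\PMap(\Gamma)$. The diagonals define a map to $BA_\bullet$ from the constant simplicial space $BA(\Gamma)$. In each simplicial degree, this map is an isomorphism on homology with coefficients in any abelian $\PMap(\Gamma)$-module. It follows that $A(\Gamma)\to\PMap(\Gamma)$ is an abelian equivalence, and hence that
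\[
G_\emptyset(S)\longrightarrow\PMap(\Gamma)
\]
is one as well.

Take coefficients in the group ring of the common abelianization. Shapiro's lemma shows that the map on commutator subgroups is an isomorphism on integral homology. By Corollary \ref{plus}, the commutator subgroup of $G_\emptyset(S)$ is perfect and $BG_\emptyset(S)^+\simeq\prod_\alpha QS^1$. Thus the commutator subgroup of $\PMap(\Gamma)$ is also perfect. The map $BG_\emptyset(S)^+\to B\PMap(\Gamma)^+$ is an isomorphism on fundamental groups and on the homology of universal covers, so it is a weak equivalence.
\end{proof}

We end with some consequences. Recall that $\PMap(\Gamma)$ is a Polish group \cite{AB}, and write $\overline{\PMap_c(\Gamma)}$ for the closure of the subgroup of compactly supported classes.

\begin{cor}
Let $\Gamma$ have infinite rank.
\begin{enumerate}
\item The abelianization of $\PMap(\Gamma)$ is $\Z^\alpha$, and its rational homology is the exterior algebra on $\Z^\alpha\otimes\mathbb{Q}$.
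\item The group $\overline{\PMap_c(\Gamma)}$ is the commutator subgroup of $\PMap(\Gamma)$. It is perfect, and its Schur multiplier is $(\Z/2)^\alpha$.
\end{enumerate}
\end{cor}
\begin{proof}
The space $\prod_\alpha QS^1$ is an infinite loop space with fundamental group $\Z^\alpha$, and each of its higher homotopy groups has finite exponent. This gives the first claim.

The quotient of $\PMap(\Gamma)$ by $\overline{\PMap_c(\Gamma)}$ is abelian by \cite[Theorem B]{DHK2}, so the closure contains the commutator subgroup. For the reverse inclusion, note that the abelianization is a product of copies of $\Z$. It is therefore enough to show that every homomorphism $\PMap(\Gamma)\to\Z$ vanishes on the closure. Such a homomorphism is continuous, because its source is Polish \cite{dud}. A compactly supported class comes from the group of homotopy equivalences of a finite connected subgraph relative to its frontier. That group has the form $F_n^m\rtimes\Aut(F_n)$ \cite[Section 2]{DHK2}, and so has finite abelianization. The homomorphism thus vanishes on compactly supported classes, and hence on their closure.

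The plus construction for the commutator subgroup is the universal cover of $\prod_\alpha QS^1$. Its second homology group is $\prod_\alpha\pi_2(QS^1)=(\Z/2)^\alpha$.
\end{proof}

\begin{cor}
If exactly one end of $\Gamma$ is accumulated by loops, then $\PMap(\Gamma)$ is acyclic, and $\Map(\Gamma)\to\Homeo(E,L)$ is an isomorphism on integral homology. In particular, $\Map(\Gamma)$ is acyclic for the Loch Ness monster graph, which has a single end. The same holds for the millipede graph, whose other ends form a sequence converging to the end in $L$.
\end{cor}
\begin{proof}
Here $\alpha=0$. The map $\Map(\Gamma)\to\Homeo(E,L)$ is surjective \cite{AB} and has acyclic kernel, so the Lyndon--Hochschild--Serre spectral sequence collapses. In the first example $\Homeo(E,L)$ is trivial. In the second it is the group of all permutations of a countably infinite set, which is acyclic by \cite{HM}.
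\end{proof}

\begin{rem}
The hypothesis of infinite rank is essential to our argument. The pure mapping class groups of graphs of finite rank include $\Out(F_n)$ and $\Aut(F_n)$, and we say nothing about their unstable homology. When $L$ has more than one point, Theorem \ref{main} determines the coefficient groups in the spectral sequence for the extension of $\Homeo(E,L)$ by $\PMap(\Gamma)$, but we have not computed the homology of $\Map(\Gamma)$ itself.
\end{rem}

\end{document}
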